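\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cont}{2^{\aleph_0}}

\title{Counting siblings without mutual algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braunfeld and Laskowski proved that every countable non-cellular structure in a finite relational language has an age-preserving extension with $\cont$ siblings, as part of a trichotomy for universal theories. We give a short proof of the whole trichotomy from textbook model theory. It does not use mutual algebraicity, and it shows that the extension can always be taken elementary.
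\end{abstract}

\maketitle

\section{Introduction}

A cellular structure consists of a finite set together with finitely many infinite families of freely permutable tuples. Cellularity separates few from continuum many when one counts the countable structures of a given age \cite{MPW}, or the substructures of an atomically stable countable structure \cite{LM}. Braunfeld and Laskowski \cite{BL} showed that it does the same for siblings. This paper gives a simpler proof of their theorem.

Two structures are \emph{siblings} if each embeds in the other. Siblings are counted up to isomorphism, and the count includes the structure itself. Thomass\'e conjectured that the count for a countable relational structure is always $1$, $\aleph_0$ or $\cont$. Laflamme, Pouzet, Sauer and Woodrow \cite{LPSW} proved that for an $\aleph_0$-categorical structure it is $1$ in the finitely partitioned case and infinite otherwise. The conjecture is false in general \cite{ALTW}, but it holds for the maximum over the models of a universal theory. Below, a theory is called finitely partitioned, or cellular, when all its countable models are.

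\begin{theorem}\label{thm:main}
For a universal theory $T$ in a finite relational language, one of the following holds. Here ``model'' means countable model.
\begin{enumerate}
\item $T$ is finitely partitioned, and each model has exactly one sibling.
\item $T$ is cellular. A model has exactly one sibling if it is finitely partitioned, and exactly $\aleph_0$ otherwise.
\item $T$ is not cellular, and each non-cellular model $M$ has a countable elementary extension $N$ with $\cont$ siblings.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BL} and strengthens its third clause. There, $N$ is an extension of $M$ satisfying $T$, and it is shown to be elementary only when $T$ is mutually algebraic. We also recover the main corollary of \cite{BL}.

\begin{corollary}\label{cor:universal}
Suppose that $M$ is a countable structure in a finite relational language, and that every countable structure with the age of $M$ embeds in $M$. If $M$ is not cellular, then $M$ itself has $\cont$ siblings.
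\end{corollary}

The proof in \cite{BL} divides according to whether $M$ is mutually algebraic. One side starts from a theorem of Laskowski and Terry \cite{LT}, and develops array-minimal structures, full extensions, and indiscernible grid extensions of least rank. The other side rests on the structure theorem of a companion paper \cite{BLcell}. We need none of this. We quote only standard facts about special models, existentially closed models and coheir sequences. The price is a detour through uncountable structures.

\subsection{Proof sketch}
We extend $M$ to a large existentially closed structure $B$, and adjoin a coheir sequence $(A^q)_{q\in\Q}$ of copies of everything that a saturated extension adds to $B$. A L\"owenheim--Skolem argument shows that pieces of these copies can be kept or discarded freely without leaving a single bi-embeddability class (\S\ref{sec:coheir}). It remains to tell the resulting structures apart. The three guiding examples of \cite{BL} now fall into two cases.
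\begin{enumerate}
\item If $M=(\Q,<)$, the order of the copies is visible. Whenever this happens, a shortest witness lets us code any countable linear order, using finitely many parameters (\S\ref{sec:ordered}).
\item If $M$ is an equivalence relation with infinitely many infinite classes, or $\omega$ with successor, the copies can be permuted freely. Given $S\subseteq\omega$, we add infinitely many classes, or paths, of size $n+1$ for each $n\in S$. In general, one compactness argument turns non-cellularity into an increasing chain of finite connected sets, which serve as the classes or paths (\S\ref{sec:symmetric}).
\end{enumerate}
In the second case the added pieces must be recognized without naming the base. They are minimal members of infinite families of interchangeable tuples, and such minimal sets never overlap (\S\ref{sec:cliques}). Their symmetry can be destroyed by enlarging them, which is impossible for pieces of an existentially closed base.

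Several ideas come from \cite{BL}: exchangeable tuples and cliques, coding by finite pieces that can be enlarged, the use of a minimal length to exclude tuples that mix terms of an indiscernible sequence, and the cutting of tuples in the cellular case. Existential closure replaces the fullness of \cite{BL}; it is also applied to hereditary classes in \cite{BLex}. Our connected sets are finite, quantifier-free relatives of the irreducible pieces in the decompositions of \cite{BS,BLnip}. The commutator computation in Lemma~\ref{lem:atoms} is a classical one for permutation groups.

\section{Conventions and background}

The language is finite and relational throughout. Subsets of a structure are regarded as substructures. We write $\bar a\equiv_F\bar b$ when $\bar a$ and $\bar b$ have the same \emph{quantifier-free} type over $F$, while $\tp$ denotes the complete first-order type. The \emph{age} of a structure is the class of finite structures that embed in it. An extension is \emph{age-preserving} if it has the same age, or equivalently the same universal theory.

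\begin{definition}
Let $\bar a,\bar b$ be disjoint tuples from $X$ of the same positive length, each without repetitions. They are \emph{exchangeable in $X$} if the involution $(\bar a\ \bar b)$, which swaps them coordinatewise and fixes all other points, is an automorphism of $X$. A \emph{clique} is an infinite family of pairwise exchangeable tuples, called its \emph{members}.
\end{definition}

Since the language is finite, exchangeability is expressed by a universal formula. In particular it passes to substructures containing both tuples. By conjugation, two disjoint tuples exchangeable with a third are exchangeable with each other. Every permutation of the members of a clique induces an automorphism, because on any finite set it agrees with a product of swaps.

\begin{definition}
A structure is \emph{cellular} if it is the disjoint union of a finite set and the members of finitely many cliques. It is \emph{finitely partitioned} if these members can be taken to have length $1$.
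\end{definition}

For countable structures these are equivalent to the definitions in \cite{BL}. Both properties pass to substructures: sort the members of each clique by the positions that survive, and move the finite families into the finite set. For points, write $a\sim b$ if $a=b$ or $a,b$ are exchangeable. This is an equivalence relation, and it has finitely many classes exactly when the structure is finitely partitioned.

A structure $B$ is \emph{existentially closed} if every existential formula with parameters in $B$ that holds in an age-preserving extension already holds in $B$. Tuples exchangeable in such a $B$ remain exchangeable in all its age-preserving extensions. We use the following three facts.

\begin{fact}[{\cite[\S5.1]{CK}}]\label{fact:special}
A countably infinite structure $M$ has an elementary extension $M^*$ of cardinality $\beth_\omega$ that embeds every structure of cardinality at most $\beth_\omega$ with the age of $M$.
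\end{fact}

Indeed, one takes a special model of $\mathrm{Th}(M)$ of that cardinality. It elementarily embeds all models of $\mathrm{Th}(M)$ of cardinality at most $\beth_\omega$, and by compactness any structure with the age of $M$ extends to a model of $\mathrm{Th}(M)$.

\begin{fact}[{\cite[Chapter 8]{Hodges}}]\label{fact:ec}
Every infinite structure has an existentially closed, age-preserving extension of the same cardinality. An elementary substructure of an existentially closed structure is existentially closed.
\end{fact}

\begin{fact}[{\cite[\S8.1]{TZ}}]\label{fact:coheir}
Let $B\preceq C$, and let $A$ be a possibly infinite tuple from $C$. Some elementary extension of $C$ contains a sequence $(A^q)_{q\in\Q}$, indiscernible over $B$ and with $A^0=A$, such that each $\tp(A^q/B\cup\bigcup_{s<q}A^s)$ is finitely satisfiable in $B$.
\end{fact}

This is a Morley sequence in a global coheir of $\tp(A/B)$.

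\section{Cliques and atoms}\label{sec:cliques}

In this section we work in an arbitrary structure.

\begin{lemma}\label{lem:twins}
Let $(\bar a_i)_{i\in I}$ be an infinite family of pairwise disjoint nonempty tuples without repetitions. Suppose that $\bar a_i\equiv_F\bar a_j$ whenever $F$ is finite and disjoint from $\bar a_i\bar a_j$. Then the family is a clique.
\end{lemma}

\begin{proof}
Given $i\ne j$ and such an $F$, choose $k$ with $\bar a_k$ disjoint from $F\bar a_i\bar a_j$. Then $\bar a_i\bar a_j\equiv_F\bar a_k\bar a_j\equiv_F\bar a_k\bar a_i\equiv_F\bar a_j\bar a_i$.
\end{proof}

\begin{definition}
A \emph{cell} is the set of entries of a member of a clique. An \emph{atom} is a cell that contains no smaller cell. We use the same words for tuples enumerating these sets.
\end{definition}

\begin{lemma}\label{lem:atoms}
Let $(\bar a_i)_{i\in I}$ be a clique with $0\in I$, and let $D$ be a cell. Split each $\bar a_i$ into subtuples $\bar d_i$ and $\bar e_i$, where $\bar d_i$ occupies the positions in which $\bar a_0$ has an entry in $D$. If both parts are nonempty, then $(\bar d_i)_{i\in I}$ and $(\bar e_i)_{i\in I}$ are cliques.

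Consequently, distinct atoms are disjoint, and every clique splits by positions into cliques of atoms.
\end{lemma}

\begin{proof}
Choose $j$ with $\bar a_j$ disjoint from $D$, and put $\sigma=(\bar a_0\ \bar a_j)$. Let $F$ be finite and disjoint from $\bar d_0\bar d_j$. As $D$ is a cell, some automorphism $\tau$ swaps $D$ with a set disjoint from $F\bar a_0\bar a_j$ and fixes all other points. The supports of $\sigma$ and $\tau$ meet exactly in $\bar d_0$. So $(\sigma\tau)^2$ permutes $\bar d_0,\bar d_j,\tau(\bar d_0)$ cyclically and fixes everything else, including $F$. Thus $\bar d_0\equiv_F\bar d_j$.

Permuting the members of the clique gives the same conclusion for any two indices, so $(\bar d_i)$ is a clique by Lemma~\ref{lem:twins}. So is $(\bar e_i)$, since $(\bar e_i\ \bar e_j)=(\bar a_i\ \bar a_j)(\bar d_i\ \bar d_j)$.

It follows that an atom is contained in every cell that it meets, so distinct atoms are disjoint. The last assertion follows by induction on the length of the members.
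\end{proof}

\section{Coheir extensions}\label{sec:coheir}

\noindent\textbf{In \S\S\ref{sec:coheir}--\ref{sec:symmetric}, $M$ is a fixed countable non-cellular structure.}

\medskip

Finite structures are cellular, so $M$ is infinite. Choose
\[
M\preceq M^*\subseteq B\preceq C,
\]
where $M^*$ is as in Fact~\ref{fact:special}, $B$ is an existentially closed age-preserving extension of $M^*$ of cardinality $\beth_\omega$, and $C$ is $|B|^+$-saturated. Enumerate $A=C\setminus B$, take $(A^q)_{q\in\Q}$ from Fact~\ref{fact:coheir}, and put
\[
Z=B\cup\bigcup_{q\in\Q}A^q .
\]
This structure has the age of $M$. The union is disjoint, since for $c\notin B$ the formula $x=c$ has no solution in $B$. We say that the points of $A^q$ have \emph{index} $q$; points of $B$ have no index. For a tuple $\bar a$ or a set $D$ from $A$, we write $\bar a^q$ or $D^q$ for its copy in $A^q$, listed in the corresponding order. We will use two properties of $Z$.
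\begin{itemize}
\item[(Z1)] Every automorphism of $(\Q,<)$, acting on indices, induces an automorphism of $Z$ that fixes $B$ pointwise.
\item[(Z2)] If $\bar u\equiv_B\bar v$ and all indices in $\bar u\bar v$ are less than $q$, then $\bar u\equiv_{BA^q}\bar v$.
\end{itemize}
The first is indiscernibility. For the second, finite satisfiability would replace parameters from $A^q$ that separate $\bar u$ from $\bar v$ by parameters from $B$.

The next lemma supplies all the embeddings that we need in the non-cellular case.

\begin{lemma}\label{lem:absorb}
Let $Y\subseteq Z$ be countable. There are a countable $N\succeq M$ and a countable existentially closed $B_0$ with $Y\cap B\subseteq B_0\subseteq B$, such that every $X$ with $B_0\subseteq X\subseteq B_0\cup Y$ is a sibling of $N$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:special} there is an embedding $h\colon B\cup Y\to M^*$. Expand $B\cup Y$ by $h$ and by predicates for $B$ and $M^*$, and take a countable elementary substructure containing $M\cup Y$. Let $B_0$ and $N$ be its intersections with $B$ and $M^*$, so that its universe is $B_0\cup Y$. Then $B_0\preceq B$, so $B_0$ is existentially closed. Also $M\subseteq N\preceq M^*$, so $M\preceq N$. Finally, $N\subseteq B_0$ and $h(B_0\cup Y)\subseteq N$.
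\end{proof}

Our two cases depend on whether $Z$ detects the order of the indices.

\begin{definition}
A \emph{crossing} is a pair $(\bar c,\bar d)$ of finite tuples from $A$ such that
\[
\bar c^s\bar d^t\not\equiv_F\bar c^t\bar d^s
\]
for some $s<t$ and some finite $F\subseteq Z$ with no index in $[s,t]$.
\end{definition}

By (Z1), both tuples in a crossing are nonempty, and we may take $s=0$ and $t=1$.

\section{The ordered case}\label{sec:ordered}

\begin{proposition}\label{prop:ordered}
If there is a crossing, then some countable $N\succeq M$ has $\cont$ siblings.
\end{proposition}

\begin{proof}
Choose a crossing $(\bar c,\bar d)$ of least total length. Fix a finite $F$ with no index in $[0,1]$, and a quantifier-free formula $\varphi$ over $F$ such that
\[
\varphi(\bar c^0,\bar d^1)\wedge\neg\varphi(\bar c^1,\bar d^0).
\]
Let $P\subseteq A$ be the set of entries of $\bar c\bar d$, and put $G=F\cup P^0\cup P^1$. Obtain $N$ and $B_0$ by applying Lemma~\ref{lem:absorb} to $Y=F\cup\bigcup_qP^q$. For each nonempty countable linear order $L$, choose $J\subseteq\Q\cap(0,1)$ isomorphic to the lexicographic product $L\times\Z$, and put
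\[
X_L=B_0\cup G\cup\bigcup_{q\in J}P^q.
\]
This is a sibling of $N$. We will recover $L$ from $X_L$ with the points of $G$ named. That suffices, since there are $\cont$ countable order types, and a countable structure has only countably many expansions by $|G|$ constants.

Let $U$ and $V$ be the sets of tuples in $X_L$ that have the quantifier-free types over $G$ of $\bar c^{1/2}$ and $\bar d^{1/2}$, respectively. By (Z1), $\bar c^q\in U$ and $\bar d^q\in V$ for all $q\in J$.

\begin{claim}
Each tuple in $U\cup V$ lies in a single $P^q$ with $q\in J$. If $\bar u\in U$ has index $q$ and $\bar v\in V$ has index $s\neq q$, then $\varphi(\bar u,\bar v)$ holds if and only if $q<s$.
\end{claim}

\begin{claimproof}
Let $\bar u\in U$. It is disjoint from $G$, so its indices lie in $J$, and it satisfies $\varphi(\bar u,\bar d^1)\wedge\neg\varphi(\bar u,\bar d^0)$. By (Z1), the truth value of $\varphi(\bar u,\bar d^s)$ is constant as $s$ ranges over any subinterval of $[0,1]$ that contains no index of $\bar u$. Hence it differs at two points $s<t$ of $[0,1]$ such that $[s,t]$ contains exactly one index $q$ of $\bar u$, with $s<q<t$.

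Let $\bar e^q$ be the subtuple of $\bar u$ with index $q$, and let $F'$ consist of $F$ and the other entries of $\bar u$. Then $\bar e^q\bar d^s\not\equiv_{F'}\bar e^q\bar d^t$, and so $\bar e^t\bar d^s\not\equiv_{F'}\bar e^s\bar d^t$ by (Z1). Thus $(\bar e,\bar d)$ is a crossing, and minimality forces $\bar u=\bar e^q$. The argument for $V$ is symmetric.

Now let $\bar e^q\in U$ and $\bar g^s\in V$ with $q<s$. Using alternately (Z1) and the definitions of $U$ and $V$, we get
\[
\bar e^q\bar g^s\equiv_F\bar e^q\bar g^1\equiv_F\bar c^q\bar g^1\equiv_F\bar c^0\bar g^s\equiv_F\bar c^0\bar d^s\equiv_F\bar c^0\bar d^1 .
\]
So $\varphi(\bar e^q,\bar g^s)$ holds. If $q>s$, the same computation with $0$ and $1$ interchanged shows that it fails.
\end{claimproof}

For $\bar v,\bar v'\in V$, write $\bar v\ll\bar v'$ if infinitely many $\bar u\in U$ satisfy $\neg\varphi(\bar u,\bar v)\wedge\varphi(\bar u,\bar v')$. Each $q\in J$ is the index of at least one tuple in $U$, and of only finitely many. By the Claim, $\bar v\ll\bar v'$ therefore holds exactly when the copy of $\Z$ containing the index of $\bar v$ precedes the copy containing the index of $\bar v'$. So the $\ll$-incomparability classes of $V$ are ordered like $L$.
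\end{proof}

\section{The symmetric case}\label{sec:symmetric}

\noindent\textbf{In this section we assume that there is no crossing.}

\medskip

Then the quantifier-free type of a finite tuple from $Z$ is unchanged when two consecutive indices occurring in it are interchanged. These transpositions generate all permutations of its indices. Together with (Z1), this gives:
\begin{itemize}
\item[(Z3)] Every permutation of $\Q$, acting on indices, induces an automorphism of $Z$ that fixes $B$ pointwise.
\end{itemize}

\begin{definition}
For disjoint $D,E\subseteq A$, write $D\perp E$ if $D^0E^0\equiv_BD^1E^0$. A finite nonempty $P\subseteq A$ is \emph{connected} if $D\not\perp P\setminus D$ whenever $\emptyset\ne D\subsetneq P$.
\end{definition}

By (Z3), any two distinct indices may replace $0$ and $1$, and $\perp$ is symmetric. It passes to subsets, and any failure is witnessed by finite subsets. For pairwise disjoint finite $D,E,H$ we also have
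\begin{equation}\label{eq:trans}
D\perp E\ \text{ and }\ D\cup E\perp H\quad\Longrightarrow\quad D\perp E\cup H .
\end{equation}
Indeed,
\[
D^0E^0H^0\equiv_BD^0E^0H^2\equiv_BD^1E^0H^2\equiv_BD^2E^0H^1\equiv_BD^2E^0H^0 .
\]
The four steps use, in order: $H\perp D\cup E$; then $D\perp E$ with (Z2); then (Z3); and finally $H\perp E$ with (Z2).

The following lemma is where non-cellularity enters.

\begin{lemma}\label{lem:point}
There is $a\in A$ such that $P\not\perp A\setminus P$ for every finite $P\subseteq A$ containing $a$.
\end{lemma}

\begin{proof}
Suppose not. We show that $C$ is cellular, which is impossible because $M\subseteq C$. Exchangeability, cliques and atoms are taken in $C$ throughout this proof.

\begin{claim}
Every $a\in A$ lies in an atom that is exchangeable with a tuple from $B$.
\end{claim}

\begin{claimproof}
Let $\bar a$ enumerate a finite $P\ni a$ with $P\perp A\setminus P$. This says that $\bar a\equiv_{C\setminus P}\bar a^1$. Let $\bar a'$ be any realization of $\tp(\bar a/B)$ in $C$, and let $\bar f$ be a tuple from $C$ disjoint from $\bar a'$. By saturation there is $\bar g$ in $C$ with $\bar a'\bar f\equiv_B\bar a\bar g$. Then $\bar g$ is disjoint from $\bar a$, and
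\[
\bar a'\bar f\equiv_B\bar a\bar g\equiv_B\bar a^1\bar g\equiv_B\bar a^1\bar f,
\]
where the last step is (Z2) applied to $\bar g\equiv_B\bar f$. Hence any two realizations of $\tp(\bar a/B)$ in $C$ have the same quantifier-free type over every finite subset of $C$ that avoids both.

By saturation, $C$ contains a sequence $(\bar a_i)_{i<\omega}$ with $\bar a_0=\bar a$ that has the same complete type over $B$ as $(\bar a^i)_{i<\omega}$. It is a clique by Lemma~\ref{lem:twins}. By Lemma~\ref{lem:atoms}, passing to subtuples gives a clique of atoms $(\bar d_i)_{i<\omega}$ with $a\in\bar d_0$. The first-order formula ``$\bar x$ is exchangeable with $\bar d_0$'' belongs to $\tp(\bar d_1/B\bar d_0)$, which is finitely satisfiable in $B$. So it has a solution in $B$.
\end{claimproof}

A tuple exchangeable with an atom is again an atom. So by the Claim, no point of $C$ satisfies all of the following formulas over $B$:
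\begin{itemize}
\item $x\ne b$, for $b\in B$;
\item ``$x$ lies in no tuple exchangeable with $\bar m$'', for $\bar m\subseteq B$ an atom of $C$.
\end{itemize}
By saturation, finitely many of them already have no common solution. Thus there are atoms $\bar m_1,\dots,\bar m_n$ such that all but finitely many points of $C$ lie in a tuple exchangeable with some $\bar m_i$.

These tuples are atoms, so any two are disjoint or have the same entries. Keep one tuple for each set of entries, and assign it to one $\bar m_i$ with which it is exchangeable. The tuples assigned to $\bar m_i$ are pairwise exchangeable, so they form either a finite family or a clique. Hence $C$ is cellular.
\end{proof}

\begin{lemma}\label{lem:chain}
There is a chain $P_0\subsetneq P_1\subsetneq\cdots$ of finite connected subsets of $A$.
\end{lemma}

\begin{proof}
Let $P_0=\{a\}$, with $a$ from Lemma~\ref{lem:point}. Given $P_n$, that lemma provides a finite $E\subseteq A\setminus P_n$ with $P_n\not\perp E$. Take $E$ minimal and put $P_{n+1}=P_n\cup E$. Note that $E\ne\emptyset$.

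Suppose that $P_{n+1}$ is partitioned into nonempty sets $D\perp H$. Since $P_n$ is connected, it lies in one of them, say $D$. Then $D\setminus P_n\subsetneq E$, so $P_n\perp D\setminus P_n$ by minimality. Now \eqref{eq:trans} gives $P_n\perp E$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:symmetric}
If there is no crossing, then some countable $N\succeq M$ has $\cont$ siblings.
\end{proposition}

\begin{proof}
Take $(P_n)$ from Lemma~\ref{lem:chain}. Let $Y$ consist of all the sets $P_n^q$, together with countably many parameters from $B$ that witness $D\not\perp P_n\setminus D$ for all $n$ and all $\emptyset\ne D\subsetneq P_n$. Obtain $N$ and $B_0$ from Lemma~\ref{lem:absorb}. Since $B_0$ contains these witnesses, we have:
\begin{itemize}
\item[($*$)] If $\emptyset\ne D\subsetneq P_n$ and $q\ne s$, then $D^q$ and $D^s$ are not exchangeable in any substructure of $Z$ that contains $B_0\cup P_n^q\cup P_n^s$.
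\end{itemize}
For their swap would fix $B_0$ and $(P_n\setminus D)^q$ pointwise.

Partition $\Q$ into infinite sets $Q_n$, $n<\omega$. For $S\subseteq\omega$, put
\[
X_S=B_0\cup\bigcup\{P_n^q: n\in S,\ q\in Q_n\}.
\]
This is a sibling of $N$. Call a clique \emph{fragile} if there is an age-preserving extension of the ambient structure in which no two of its members are exchangeable. We show that $X_S$ has a fragile clique of atoms of size $k$ if and only if $k=|P_n|$ for some $n\in S$. The $X_S$ are then pairwise non-isomorphic, as required.

Let $n\in S$. By (Z3), $(P_n^q)_{q\in Q_n}$ is a clique in $X_S$. Its members are atoms, since by ($*$) it cannot be split as in Lemma~\ref{lem:atoms}. It is fragile, by ($*$) applied to $P_n\subsetneq P_{n+1}$ in the extension $B_0\cup Y$.

Conversely, consider a fragile clique of atoms in $X_S$. Two members lying inside $B_0$ would be exchangeable in $B_0$. As $B_0$ is existentially closed, they would remain exchangeable in every age-preserving extension of $X_S$. So some member meets some $P_n^q$ with $n\in S$ and $q\in Q_n$. Both are atoms, so they have the same entries by Lemma~\ref{lem:atoms}.
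\end{proof}

\section{Counting siblings}

\subsection{The cellular case}
Every sibling of $M$ is isomorphic to a substructure of $M$, so we need only consider substructures.

\begin{lemma}\label{lem:one}
A countable finitely partitioned structure $M$ has exactly one sibling.
\end{lemma}

\begin{proof}
Let $X\subseteq M$, let $e\colon M\to X$ be an embedding, and let $E_1,\dots,E_n$ be the $\sim$-classes of $M$. Exchangeability passes to the substructure $e(M)$, so each $e^{-1}(E_i)$ lies within one class. These $n$ preimages cover $M$, so they are the $n$ classes. Thus $e(E_i)\subseteq E_{\pi(i)}$ for some permutation $\pi$.

The cardinalities $|E_i|$ cannot decrease along a cycle of $\pi$, so they are constant on each cycle. Hence $|X\cap E_i|=|E_i|$ for all $i$. A bijection $M\to X$ that maps each $E_i$ onto $X\cap E_i$ agrees on every finite set with an automorphism of $M$, and so is an isomorphism.
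\end{proof}

\begin{lemma}\label{lem:aleph}
A countable cellular structure $M$ that is not finitely partitioned has exactly $\aleph_0$ siblings.
\end{lemma}

\begin{proof}
Fix a partition witnessing cellularity. A substructure is determined up to isomorphism by its intersection with the finite part and, for each clique and each set of positions, the number of members that it meets in exactly those positions. So there are at most $\aleph_0$ siblings.

For the lower bound, define the \emph{weight} of such a partition to be $\sum k_i^2$, where $k_i$ is the length of the members of its $i$th clique. A \emph{column} is the set of entries in one position of one of its cliques. Replacing $M$ by a sibling, we may assume that our partition has the least weight among those of all siblings of $M$. The new $M$ is still not finitely partitioned, so some clique $(\bar c_j)_{j<\omega}$ of the partition has members of length at least $2$.

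For $1\le\ell\le\omega$, form $M_\ell$ by cutting $\bar c_{2j}$ down to its first entry for each $j<\ell$. Call these first entries \emph{stubs}. Deleting the stubs from $M_\ell$ leaves a copy of $M$, by an isomorphism that respects columns. So $M_\ell$ is a sibling of $M$. The stubs lie in a single $\sim$-class $E_\ell$ of $M_\ell$.

Suppose that $E_\ell$ is infinite for some finite $\ell$. Then it contains an entry of an uncut member of some clique of the partition. Permuting the uncut members shows that it contains their entries in that position, that is, the uncut part of a column $H$. By the isomorphism above, the points of $H$ are pairwise exchangeable in $M$. If the clique containing $H$ had members of length $k>1$, composing swaps would show that its remaining positions also form a clique. Splitting off $H$ would then replace $k^2$ by $1+(k-1)^2$ and lower the weight. So $H$ is an entire clique of singletons in the partition.

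Now $H\subseteq M_\omega\subseteq M_\ell$, so $H\subseteq E_\omega$. The class $E_\omega$ also contains infinitely many stubs, so $M_\omega\cong M_\omega\setminus H\subseteq M\setminus H$. Thus $M\setminus H$ is a sibling of $M$ with a partition of smaller weight, a contradiction.

The $M_\ell$ therefore have arbitrarily large finite $\sim$-classes. Each $M_\ell$ is cellular, so its automorphism group has finitely many orbits on points, and its $\sim$-classes have only finitely many sizes. Hence the $M_\ell$ realize infinitely many isomorphism types.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a countable model of $T$. If $M$ is finitely partitioned, it has one sibling by Lemma~\ref{lem:one}. If it is cellular but not finitely partitioned, it has $\aleph_0$ siblings by Lemma~\ref{lem:aleph}. If it is not cellular, then Proposition~\ref{prop:ordered} or Proposition~\ref{prop:symmetric} gives a countable $N\succeq M$ with $\cont$ siblings, which is the most a countable structure can have. The three clauses follow.
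\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
The extension $N$ just obtained is countable and has the age of $M$, so it embeds in $M$. Thus $M$ and $N$ have the same siblings.
\end{proof}

\section{Open questions}

Braunfeld and Laskowski conjecture that the siblings in their theorem can be chosen pairwise elementarily inequivalent \cite[Conjecture 2]{BL}. Our argument does not settle this. Fragility refers to extensions of the structure, and the order $\ll$ of \S\ref{sec:ordered} is defined with the quantifier ``there are infinitely many''.

Lemma~\ref{lem:absorb} also gives little information about which elementary extensions have many siblings. This suggests the following.

\begin{question}
Does every countable, recursively saturated, non-cellular structure in a finite relational language have $\cont$ siblings?
\end{question}

\end{document}
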